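\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand\qed{\hfill $\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{THE CARNEVALE--POMEAU--YOUNG BOUND FOR BALLISTIC AGGREGATION AT POSITIVE DENSITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the deterministic system of spheres which move freely and merge on contact, at a fixed volume fraction and with independent initial velocities. Carnevale, Pomeau and Young predicted that its kinetic energy $E$ decays like $t^{-2d/(d+2)}$. Numerical solutions of the kinetic equation and simulations of dilute systems show a faster decay, and the prediction has come to be regarded as wrong. We prove that in the plane the faster decay cannot persist: for every area fraction below $1/2$, one has $\int_0^tE\ge c\sqrt{\log t}$ in the thermodynamic limit. In every dimension $d\ge2$, below an explicit volume fraction, we rule out self-similar regimes in which the energy decays faster than predicted. We also prove a hyperscaling inequality, and we show that the number density of clusters tends to zero.
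\end{abstract}

\section{Introduction}

This paper is about the large time behaviour of ballistic aggregation. We study the particle system itself, at a fixed positive density, and we compare it with what is expected from its kinetic equation.

\smallskip
The model is that of Carnevale, Pomeau and Young \cite{CPY}. Fix $d\ge2$ and an integer $L$, and set $\T=(\R/L\Z)^d$, $I=(\Z/L\Z)^d$, $N=L^d$. Each $i\in I$ labels a {\it monomer} of unit mass, with initial position $x_i\in\T$ and initial velocity $v_i\in\R^d$. A {\it cluster} is a set $S\subset I$. It is a sphere with mass, momentum and radius
$$
m_S=\#S,\qquad p_S=\sum_{i\in S}v_i,\qquad r_S=r_0\,m_S^{1/d},
$$
and it travels with velocity $p_S/m_S$. We start from $N$ clusters of one monomer each. As soon as the centres of two clusters $S$, $S'$ are at distance at most $r_S+r_{S'}$, these are replaced by $S\cup S'$, which is put at their centre of mass on a shortest segment joining them. The new sphere may overlap others. We then go on merging, two clusters at a time and without delay, until no overlap is left. When several pairs overlap, we merge first the pair of highest priority, for any fixed priority rule which depends only on the two clusters of the pair. There are at most $N-1$ mergers, so the dynamics is defined for all times, and we take it right continuous. The volume fraction
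$$
\phi=\omega_d\,r_0^d,\qquad \omega_d=\hbox{volume of the unit ball},
$$
is conserved, so the system does not become more dilute as time goes on.

Throughout the paper the $v_i$ are independent, identically distributed and independent of the positions, with $\EE v_i=0$ and $\EE|v_i|^2=1$. The positions are independent and of one of the two following types.
\begin{itemize}
\item {\bf (U)} Each $x_i$ is uniformly distributed on $\T$.
\item {\bf (C)} Each $x_i$ has an arbitrary law on the cell $i+[0,1)^d$. This includes the lattice.
\end{itemize}
Following \cite{EM}, we describe the system by its moments
$$
M_{\alpha,\beta}(t)=\frac1N\,\EE\sum_S m_S^\alpha\,|p_S|^\beta,\qquad E(t):=M_{-1,2}(t),
$$
where the sum runs over the clusters present at time $t$. Thus $M_{0,0}$ is the number density and $E$ is twice the kinetic energy per unit volume.

\smallskip
One expects power laws $M_{0,0}\sim t^{-\xi}$ and $E\sim t^{-\theta}$ in the limit $L\to\infty$. The argument of \cite{CPY} has two parts. First, the typical radius should be comparable with the distance travelled. This is the {\it hyperscaling relation} (see also \cite{TH})
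\begin{equation}\label{hyper}
\frac\xi d+\frac\theta2=1 .
\end{equation}
Second, $p_S$ should behave like a sum of $m_S$ independent terms, which means $\theta=\xi$. Together they give the {\it CPY law}
\begin{equation}\label{cpy}
\xi=\theta=\frac{2d}{d+2}.
\end{equation}
On the line the model is solvable and \eqref{cpy} is correct \cite{Fr}.

For $d\ge2$, mathematical work has concentrated on the kinetic equation \cite{ELM,FM,EM}. In the spatially homogeneous case it reads, for $y=(m,p)$ and $v=p/m$,
\begin{equation}\label{kin}
\frac d{dt}\int \psi\,f\,dy=\frac12\iint (m^{1/d}+m'^{1/d})^{d-1}|v-v'|\,
\big[\psi(y+y')-\psi(y)-\psi(y')\big]\,f f'\,dy\,dy' .
\end{equation}
Fournier and Mischler \cite{FM} showed, for even solutions with $d=3$, that the number density tends to zero and that $M_{0,2}$ does not increase. Escobedo and Mischler \cite{EM} obtained $M_{-1/3,1}\le C/t$. They asked which scalings are the relevant ones, and whether lower bounds on moments can be proved.

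Numerical work points away from \eqref{cpy}. Head-on collisions are more frequent than others, so momenta cancel more than they would in an independent sum. Solving \eqref{kin} numerically, Trizac and Krapivsky \cite{TK} found
\begin{equation}\label{num}
\xi\approx0.86,\quad\theta\approx1.14\quad(d=2),\qquad\qquad \xi\approx1.06\quad(d=3),
\end{equation}
and concluded that the CPY law is false for $d\ge2$. Simulations of the particle system at low density agree with \eqref{num}, while the CPY values are approached only at high density \cite{TH,PJDR,PD}. For instance, for $d=3$ the value of $\theta$ measured in \cite{PJDR} goes from $1.283$ at $\phi=0.005$ to $1.206$ at $\phi=0.208$. The resulting picture, summarized in \cite{PBPR}, is that dilute systems have density dependent exponents with $\xi<2d/(d+2)<\theta$. We know of no rigorous result in the literature on the large time behaviour of the particle system at fixed $\phi$ when $d\ge2$.

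\smallskip
We show that this picture cannot describe the limit $t\to\infty$. Our results are as follows, where
\begin{equation}\label{phid}
\phi_d:=\Big(\frac d{d+2}\,\big(2^{2/d}-1\big)\Big)^{d/2},\qquad \phi_2=\frac12,\qquad \phi_3=0.209\ldots
\end{equation}

In Section 2 we prove that for $\phi<\phi_d$ the radius of the clusters is controlled by the distance travelled. This is one half of \eqref{hyper}, and it excludes runaway cascades of mergers.

Section 3 contains the main result. For $d=2$ and every $\phi<1/2$,
$$
\int_0^tE(s)\,ds\ \ge\ c\,\sqrt{\log t}\qquad\hbox{for } t_0\le t\le L^2/16,
$$
with $c$ and $t_0$ independent of $L$. No assumption is made on the evolution. Hence $\theta\le1$, which is the CPY value, and the exponent $1.14$ can only be a transient at any positive density.

In Section 4 we treat all dimensions, and in particular $d=3$. For $\phi<\phi_d$ and data of type (C), we prove that the correlation functions cannot obey self-similar upper bounds with an exponent $\xi<2d/(d+2)$.

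In Section 5 we prove, in all dimensions and at all densities, that $M_{0,0}$ tends to zero if the law of the velocities has a bounded density.

\smallskip
The reason for the difference with \eqref{kin} is that momentum is conserved locally. A region of side $\Lambda$ starts with a momentum of order $\Lambda^{d/2}$, and collisions inside the region cannot remove it. The homogeneous equation does not see this fluctuation. As a heuristic principle, this is Saffman's invariant in turbulence \cite{Sa}, and long waves were used in a similar way for granular gases by Brito and Ernst \cite{BE}. The difficulty is to control the flux of momentum in a deterministic system whose correlations are unknown. In the plane we use the fact that transporting white noise over all scales up to $\Lambda$ costs $\sqrt{\log\Lambda}$ per unit area. This is the phenomenon discovered by Ajtai, Koml\'os and Tusn\'ady for optimal matchings \cite{AKT}, see also \cite{HMO}. As in the coarsening bounds of Kohn and Otto \cite{KO}, the outcome is one-sided and averaged in time.

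\smallskip
We prove only one side of \eqref{cpy}, and for $d\ge3$ we prove it only among self-similar regimes. The values \eqref{num} are numerical and play no role in the proofs. Two questions remain.

\smallskip\noindent
{\bf Open question 1.} Does the upper bound $E(t)\le t^{-2d/(d+2)+o(1)}$ hold?

\smallskip\noindent
{\bf Open question 2.} For $d=3$, can one prove $\theta\le6/5$ with no information on correlations?

\section{The size of the clusters: a hyperscaling inequality}

We write $|x-y|$ for the distance on $\T$. Unless otherwise stated, constants $c$, $C$ depend only on $d$, $\phi$ and the law of $v_i$. They never depend on $L$.

Let $S_i(t)$ be the cluster containing $i$ at time $t$, and let $X_i(t)$, $V_i(t)$ be its centre and its velocity. For $s\le t$, $V_i(t)$ is the average of the $V_j(s)$ over $j\in S_i(t)$. Hence $E(t)=N^{-1}\EE\sum_i|V_i(t)|^2$ is nonincreasing and at most $1$. Moreover, for any function $\psi$ on $\T$,
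\begin{equation}\label{balance}
\sum_i\psi(X_i(t))V_i(t)-\sum_i\psi(X_i(s))V_i(s)=\sum_i\big[\psi(X_i(t))-\psi(X_i(s))\big]V_i(s),
\end{equation}
because $\psi(X_i(t))$ is constant on each cluster present at time $t$. The same identity holds with $(x_i,v_i)$ in place of $(X_i(s),V_i(s))$. We set
$$
U_i(t)=\int_0^t|V_i(s)|\,ds,\qquad D(t)=1+\int_0^t\sqrt{E(s)}\,ds .
$$

\begin{theo}\label{th:size}
Assume $\phi<\phi_d$. Then for all $t\ge0$
\begin{equation}\label{size}
M_{1+2/d,\,0}(t)+\frac1N\,\EE\sum_i|X_i(t)-x_i|^2\le C\,D(t)^2,\qquad M_{0,0}(t)\ge c\,D(t)^{-d}.
\end{equation}
\end{theo}

\begin{rem}
For power laws with $\theta<2$, this gives $\xi/d+\theta/2\le1$. Since $D(t)\le1+t$, it also shows that no macroscopic cluster appears in finite time.
\end{rem}

Let $Z_i(t)\in\R^d$ be the sum of the jumps of $X_i$ caused by the mergers in $[0,t]$, so that
\begin{equation}\label{path}
X_i(t)=x_i+\int_0^tV_i(s)\,ds+Z_i(t)\quad\hbox{mod }L\Z^d .
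\end{equation}

\begin{lem}\label{lem:jump}
Let $c_d=(2^{2/d}-1)^{-1}$. For any $\phi>0$, every cluster $S$ satisfies
$$
\sum_{i\in S}Z_i=0,\qquad \max_{i\in S}|Z_i|\le2d\,r_S,\qquad \sum_{i\in S}|Z_i|^2\le c_d\,m_S\,r_S^2 .
$$
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:jump}.}
We argue by induction on the mergers. Let two clusters with masses $m,m'$ and radii $r,r'$ form a cluster with mass $m''$ and radius $r''$. If $e$ is the vector from the first centre to the second, then $|e|\le r+r'$, and the two jumps are $m'e/m''$ and $-me/m''$. This gives the first claim. By concavity $r''-r\ge m'r''/(d\,m'')$. The first jump is therefore at most $2d\,(r''-r)$, and similarly for the other one, which gives the second claim.

By the first claim, the merger increases $\sum|Z_i|^2$ by exactly $mm'|e|^2/m''$. It thus suffices to check that
\begin{equation}\label{elem}
\frac{mm'}{m''}\,(r+r')^2\le c_d\,\big(m''r''^2-mr^2-m'r'^2\big).
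\end{equation}
By homogeneity we may take $r_0=1$, $m=x$, $m'=1-x$. Put $a=2/d\le1$. By concavity, the left hand side is at most $2^{2-a}x(1-x)$. The last bracket equals $x(1-x)\,[g(x)+g(1-x)]$, where
$$
g(x)=\frac{1-x^a}{1-x}=a\int_0^1\big(x+u(1-x)\big)^{a-1}du
$$
is convex. Hence $g(x)+g(1-x)\ge2g(1/2)=4(1-2^{-a})$, and \eqref{elem} follows. \qed

\begin{lem}\label{lem:dens}
For every $\rho>1$ there are a constant $\lambda=\lambda(\rho,d)$ and random variables $\lambda_i\ge1$, depending only on the positions, with the following properties. One has $\EE\lambda_i^2\le\lambda^2$, and every closed ball of radius $R\ge\lambda_i$ which contains $x_i$ contains at most $\rho\,\omega_dR^d$ initial positions. In case (C) one may take $\lambda_i=\lambda$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:dens}.}
In case (C), a ball of radius $R$ meets at most $\omega_d(R+\sqrt d)^d$ cells. In case (U), a ball which contains $x_i$ and has radius in $[n,n+1]$ lies in one of $Cn^d$ balls of radius $n+1+\sqrt d$ centred on $x_i+\Z^d$. Given $x_i$, the number of other points in each of them is binomial, with mean at most $\omega_d(n+1+\sqrt d)^d$. It exceeds $\rho\,\omega_dn^d-1$ with probability at most $Ce^{-cn^d}$. Summing over $n$, we see that the smallest admissible integer $\lambda_i$ has an exponential tail. \qed

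\medskip\noindent\textbf{Proof of Theorem \ref{th:size}.}
Choose $\rho>1$ with $\rho\phi<\phi_d$. Let $S$ be a cluster at time $t$, and write $[\,\cdot\,]_S$ for the root mean square over $S$. Order the members of $S$ by increasing values of $\delta_i=|X_i(t)-x_i|$. If $i$ is the $j$-th one, the ball with centre $X_i(t)$ and radius $\max(\delta_i,\lambda_i)$ contains at least $j$ initial positions, including $x_i$. Hence $\delta_i^2+\lambda_i^2\ge(j/\rho\omega_d)^{2/d}$. We sum over $j$ and use \eqref{path} and Lemma \ref{lem:jump} to get
$$
\Big(\frac d{d+2}\Big)^{1/2}(\rho\phi)^{-1/d}\,r_S\le[\delta]_S+[\lambda]_S\le [U]_S+\sqrt{c_d}\;r_S+[\lambda]_S .
$$
The condition $\rho\phi<\phi_d$ says exactly that the coefficient on the left is larger than $\sqrt{c_d}$. Therefore
\begin{equation}\label{cluster}
r_S+[\delta]_S\le C\,\big([U]_S+[\lambda]_S\big).
\end{equation}
We square, multiply by $m_S$ and sum over $S$. Minkowski's inequality gives $N^{-1}\EE\sum_iU_i(t)^2\le D(t)^2$, and the first bound in \eqref{size} follows. The second is then Jensen's inequality $M_{0,0}\ge M_{1+2/d,\,0}^{-d/2}$. \qed

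\section{The planar case $d=2$}

\begin{theo}\label{th:plane}
Assume $d=2$ and $0<\phi<1/2$. There are $c>0$ and $t_0<\infty$, depending only on $\phi$ and on the law of the velocities, such that for every $L$
\begin{equation}\label{main}
\int_0^tE(s)\,ds\ge c\,\sqrt{\log t}\qquad\forall\,t\in[t_0,L^2/16].
\end{equation}
In particular, any pointwise limit $E_\infty$ of $E$ along a sequence $L\to\infty$ satisfies
$$
\int_0^\infty E_\infty(t)\,dt=\infty,\qquad \limsup_{t\to\infty}\ t\,\sqrt{\log t}\ E_\infty(t)>0 .
$$
\end{theo}

\begin{rem}
(i) Such limits exist by Helly's theorem. The motion of the centre of mass of the whole system contributes $1/N$ to $E$, hence at most $1/16$ to the integral. So \eqref{main} is not a finite size effect.

(ii) There is no conflict with the simulations, which cover a few decades in time. The theorem shows that the exponents $\theta>1$ which they measure are not asymptotic. It does not locate the crossover.
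\end{rem}

Fix a radial function $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$, supported in the unit disc and equal to $1$ for $|x|\le1/2$. For $2\le\Lambda\le L/4$ we set
$$
K(x)=\frac{\chi(x/\Lambda)}{\sqrt{1+|x|^2}},
$$
which we also view as a function on $\T$. Uniformly in $\Lambda$,
\begin{equation}\label{K}
|\nabla^jK(x)|\le \frac C{(1+|x|)^{1+j}}\quad(j=0,1,2),\qquad\int K\le C\Lambda,\qquad\int K^2\ge c\log\Lambda .
\end{equation}
Let $z$ be a uniform point of $\T$, independent of the data. We compare the two random vectors
$$
G_{in}=\sum_iK(z-x_i)\,v_i,\qquad G_t=\sum_iK(z-X_i(t))\,V_i(t).
$$

\begin{lem}\label{lem:init}
There is $c_0>0$, independent of $\Lambda$, such that $\PP\big(|G_{in}|>2c_0\sqrt{\log\Lambda}\,\big)\ge c_0$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:init}.}
We first condition on $z$ and on the positions, and set $b_i=K(z-x_i)$, $B^2=\sum b_i^2$. Then $\EE|G_{in}|^2=B^2$. By symmetrization and the inequalities of Khintchine and Jensen,
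$$
\EE|G_{in}|\ge c\,\EE\Big(\sum_i b_i^2|v_i|^2\Big)^{1/2}\ge c\,B\,\EE|v_0| .
$$
The Paley--Zygmund inequality shows that $|G_{in}|\ge cB$ with conditional probability at least $c$.

Next we apply Lemma \ref{lem:dens} with $\rho=2$, and we let $W\le B^2$ be the sum of the $b_i^2$ over those $i$ for which $\lambda_i\le2\lambda$. Each $i$ has this property with probability at least $3/4$. Averaging over $z$ then gives $\EE W\ge\frac34\int K^2\ge c\log\Lambda$. A disc of radius $R\ge2\lambda$ contains at most $2\pi R^2$ of these points. Summing over dyadic annuli around $z$, we find that $W\le C\log\Lambda$ always. These two bounds imply that $W\ge c\log\Lambda$ with probability at least $c$. \qed

\medskip
We shall use the weak type estimate of Calder\'on and Zygmund \cite[Ch.~II, \S\S2--3]{St}. If $k\in C^1_c(\R^2)$ is odd and $|x|^2|k(x)|+|x|^3|\nabla k(x)|\le B$, then for all $\sigma\in L^1(\R^2)$ and $a>0$
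\begin{equation}\label{CZ}
\hbox{meas}\,\{|k*\sigma|>a\}\le C\,B\,\|\sigma\|/a,
\end{equation}
where $C$ is absolute and $\|\sigma\|$ is the $L^1$ norm. By mollification and Fatou's lemma, \eqref{CZ} extends to finite measures, with the total variation norm. By \eqref{K} it applies to $k=\partial_lK$, with $B$ independent of $\Lambda$. For this kernel it also holds on $\T$, as one sees by extending $\sigma$ periodically and keeping nine periods.

\medskip\noindent\textbf{Proof of Theorem \ref{th:plane}.}
Let $T=2^q$ with $4\le T\le L^2/16$, and set $\Lambda=\sqrt T$ and $A=\int_0^TE$.

\step{1. The final time.} Since $E$ is nonincreasing, $T\,E(T)\le A$. Thus, by \eqref{K},
\begin{equation}\label{final}
\EE|G_T|\le\Big(\int K\Big)\,\frac1N\,\EE\sum_i|V_i(T)|\le C\Lambda\sqrt{E(T)}\le C\sqrt A .
\end{equation}

\step{2. The flux of momentum.} Let $s<t$, and let $e_i=(e_{i,1},e_{i,2})$ be a shortest vector from $X_i(s)$ to $X_i(t)$. By \eqref{balance},
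$$
G_t-G_s=\sum_{l=1}^2(\partial_lK*\sigma_l^{s,t})(z),\qquad
\sigma_l^{s,t}=-\sum_ie_{i,l}\,V_i(s)\int_0^1\delta_{X_i(s)+ue_i}\,du .
$$
These vector valued measures do not depend on $z$. By the Cauchy--Schwarz inequality and Theorem \ref{th:size},
$$
\frac1N\,\EE\|\sigma_l^{s,t}\|\le\frac1N\,\EE\sum_i|e_i|\,|V_i(s)|\le C\,D(t)\sqrt{E(s)} .
$$
The difference $G_1-G_{in}$ has the same form, with the bound $CD(1)\le C$. Adding the contributions of the intervals $[2^j,2^{j+1}]$, we obtain $G_T-G_{in}=\sum_l(\partial_lK*\sigma_l)(z)$ with
\begin{equation}\label{flux}
\frac1N\,\EE\|\sigma_l\|\le C+C\sum_{j=0}^{q-1}D(2^{j+1})\sqrt{E(2^j)} .
\end{equation}

\step{3. The flux is bounded by the energy.} Put $a_j=(2^jE(2^j))^{1/2}$. By monotonicity of $E$,
$$
a_j^2\le2\int_{2^{j-1}}^{2^j}E,\qquad D(2^{j+1})\le2+\sum_{n=0}^j2^{n/2}a_n .
$$
The sum in \eqref{flux} is therefore at most
$$
2\sum_{j<q}2^{-j/2}a_j+\sum_{n\le j<q}2^{-(j-n)/2}a_na_j\le C\Big(1+\sum_{j<q}a_j^2\Big)\le C\,(1+A).
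$$
We apply \eqref{CZ} to each component, for fixed data, and then take the expectation. Since $\T$ has area $N$, we get
\begin{equation}\label{weak}
\PP\big(|G_T-G_{in}|>a\big)\le C\,(1+A)/a\qquad\forall\,a>0 .
\end{equation}

\step{4. Conclusion.} Take $a=c_0\sqrt{\log\Lambda}$. By Lemma \ref{lem:init}, \eqref{final} and \eqref{weak},
$$
c_0\le\PP(|G_T|>a)+\PP(|G_T-G_{in}|>a)\le\frac{C\,(1+A)}{\sqrt{\log T}} .
$$
Hence $A\ge c\sqrt{\log T}-1$. For large $t$ we choose $T=2^q\in(t/2,t]$, and \eqref{main} follows. By dominated convergence, $E_\infty$ satisfies \eqref{main} for all $t\ge t_0$, which gives the last two claims. \qed

\begin{rem}
The restriction on $\phi$ was used only to bound the displacements in Step 2. For arbitrary $\phi$, \eqref{path} and Lemma \ref{lem:jump} give \eqref{flux} with $D+\sqrt{M_{2,0}}$ in place of $D$, and with a first term $C(1+\sqrt{M_{2,0}(1)})$. Thus at any density, bounds $E\le Ct^{-\theta}$ and $M_{2,0}\le Ct^{\xi}$ for $t\ge1$ in the limit $L\to\infty$ force $\theta\le\max(1,\xi)$.
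\end{rem}

\section{The general case $d\ge2$: no self-similarity below the CPY exponent}

The dynamics is invariant when lengths are multiplied by some factor, masses by its $d$-th power, and time by any other factor. In a self-similar regime with masses of order $t^\xi$, lengths are therefore of order $\ell(t)$ and velocities of order $\ell(t)/\br t$, where
$$
\br t=1+t,\qquad \ell(t)=\br t^{\xi/d}.
$$
We only need upper bounds expressing this. The {\it gap} of two clusters is the distance between their centres minus the sum of their radii. Given constants $(C_k)_{k\ge1}$, we say that the system {\it scales with exponent $\xi$ on $[0,T]$} if the following holds for all $k\ge1$ and $t\le T$.
\begin{itemize}
\item {\bf (S1)} $M_{1-k,\,k}(t)\le C_k\,\br t\,\big(\ell(t)/\br t\big)^k$.
\item {\bf (S2)} Let $a\ge1$ and $0<\delta\le1$. For any ball of radius $a\,\ell(t)$, the probability that at time $t$ it contains the centres of $k$ disjoint pairs of clusters, each with a gap at most $\delta\,\ell(t)$, is at most $C_k\,\br t\,(a^d\delta)^k$.
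\end{itemize}
The prefactors $\br t$ only make these conditions weaker. They allow, for instance, logarithmic corrections to the power laws.

\begin{theo}\label{th:noss}
Assume $d\ge2$ and $\phi<\phi_d$, and consider data of type (C) for which the initial spheres are almost surely disjoint. Let
$$
0<\xi<\frac{2d}{d+2}
$$
and let $(C_k)$ be arbitrary. There are $T_*$ and $L_*$, depending only on $d$, $\phi$, $\xi$ and $(C_k)$, such that for $L\ge L_*$ the system does not scale with exponent $\xi$ on $[0,T_*]$.
\end{theo}

\begin{rem}
Let $f_j(t)$ be the $j$-particle correlation measure of the clusters, in the variables $(x,m,v)$. Suppose that
\begin{equation}\label{corr}
f_j(t)\le C'_j\,\big(dx\,F_t(dm,dv)\big)^{\otimes j},\qquad
\int\Big(1+\frac m{\ell(t)^d}+\frac{\br t\,|v|}{\ell(t)}\Big)^jdF_t\le\frac{C'_j}{\ell(t)^{d}}
\end{equation}
for all $j$. The second condition holds when $F_t$ is self-similar with exponent $\xi$ and its profile has finite moments. Then (S1) follows from the bound on $f_1$. Condition (S2) follows from the bound on $f_{2k}$, because the positions of a sphere of radius $r'$ at a gap at most $\delta\ell$ from a given sphere of radius $r$ fill a volume at most $C\delta\ell\,(r+r'+\ell)^{d-1}$.

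Thus \eqref{corr} cannot hold uniformly in time when $\xi<2d/(d+2)$. In particular, for $d=3$, a self-similar solution of \eqref{kin} with finite moments and $\xi\approx1.06$ cannot even dominate the correlation functions of the particle system for all times, however small $\phi$ is.
\end{rem}

In the rest of the section we assume that the system scales with exponent $\xi$ on $[0,T]$, and all times are at most $T$. Constants may depend on $d$, $\phi$, $\xi$, $(C_k)$ and on the order of the moment considered, but not on $T$ or $L$. We write $\|\cdot\|_k$ for the $L^k(\PP)$ norm, and $A\lesssim B$ if $A\le C_\eps\br t^\eps B$ for every $\eps>0$.

We pick a uniform point $o\in I$, independent of the data, and take it as the origin of labels and positions. Then $\EE|V_i(t)|^k=M_{1-k,k}(t)$ for each single $i$, and (S2) is unchanged. Given $o$, the data of different monomers are independent.

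\subsection{The range of influence of the initial data}

We set $R_i(t)=1+\sup\{|X_j(s)-j|:\ j\in S_i(t),\ s\le t\}$. As a subset of $I$, the cluster $S_i(t)$ has diameter at most $2R_i(t)$.

\begin{lem}\label{lem:R}
For all $k$ we have $\EE R_i(t)^k\le C\br t^{d+2}\ell(t)^k$. Moreover $\|R_i(t)\|_k\lesssim\ell(t)$ and $\|V_i(t)\|_k\lesssim\ell(t)/\br t$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:R}.}
By (S1) and Minkowski's inequality, $\EE(1+U_j(t))^k\le C\br t\,\ell(t)^k$. Let $j$ maximize $U_j(t)$ over $S_i(t)$. By \eqref{path}, Lemma \ref{lem:jump} and \eqref{cluster}, we have $R_i(t)\le C(1+U_j(t))$, and so also $1+|i-j|\le C(1+U_j(t))$. Consequently
$$
R_i(t)^k\le C\sum_{j\in I}\frac{(1+U_j(t))^{k+d+1}}{(1+|i-j|)^{d+1}} .
$$
Taking expectations and using $\ell(t)\le\br t$ gives the first bound. The other two follow from it and from (S1) by H\"older's inequality, using moments of high order. \qed

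\medskip
Let $Q\subset I$. We build a second system by replacing the data $(x_i,v_i)_{i\in Q}$ with an independent copy (given $o$). The two systems have the same law. A monomer $i$ is {\it affected at time $s$} if $(S_i(s),X_i(s),V_i(s))$ is not the same in both.

\begin{lem}\label{lem:range}
Suppose that $Q$ lies within distance $4\sqrt d\,\ell(t)$ of a point $q\in I$. Let $\Gamma\ge0$ be the largest distance from $q$ to a label which is affected at some time in $[0,t]$. Then $\|\Gamma\|_p\lesssim\ell(t)$ for every $p<\infty$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:range}.}
The argument is in the spirit of disagreement percolation \cite{BM}. Fix $\eps>0$ and an integer $k\ge1$, and let $h\ge\max(h_0,\br t^\eps)$, where $h_0=h_0(d,k,\eps)$ is large.

\step{1. A good event.} Choose times $0=s_0<\dots<s_W=t$ with
$$
s_{l+1}-s_l\le h^{-d-2}\br{s_l},\qquad W\le1+2h^{d+2}\log\br t\le h^{d+3}.
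$$
Consider the event that the following holds in both systems, for every $s\in\{s_0,\dots,s_W\}$ and every $i$ with $|i-q|\le h^{d+5}\ell(t)$:
\begin{itemize}
\item[(a)] $R_i(s)\le h\,\ell(s)$ and $|V_i(s)|\le h\,\ell(s)/\br s$;
\item[(b)] at time $s$, the ball with centre $i$ and radius $10kh\,\ell(s)$ does not contain the centres of $k$ disjoint pairs with gaps at most $2h^{-d-1}\ell(s)$.
\end{itemize}
By Lemma \ref{lem:R}, (S1) and (S2), each of these conditions fails with probability at most $C\br t^{d+2}h^{-k}$. There are at most $C\br t^dh^{d(d+5)+d+3}$ of them, and $\br t\le h^{1/\eps}$. So the event fails with probability at most $Ch^{b-k}$, where $b=b(d,\eps)$ does not depend on $k$.

We claim that on this event, all labels affected up to time $s_l$ lie within distance $(4\sqrt d+4khl)\,\ell(t)$ of $q$. This is true for $l=0$, since nothing merges at time $0$. We assume it for $l$, and we set $s=s_l$, $s'=s_{l+1}$. As $4\sqrt d+4khW\le h^{d+5}$, conditions (a) and (b) will apply to all the labels used in Step 3.

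\step{2. Chains.} Call {\it block} a cluster present at time $s'$ in either system. Let $i$ be affected at some time in $(s,s']$. Then there is a chain of blocks $S^1,\dots,S^n$, each meeting the next, such that $i\in S^n$ and $S^1$ contains a monomer $j$ affected at time $s$.

Indeed, let $J$ be the union of all blocks connected to $i$ by a chain. In both systems $J$ is a union of clusters at time $s'$, so no cluster inside $J$ merges with a cluster outside $J$ up to that time. Since the priority of a pair depends on that pair only, the clusters in $J$ evolve on $[s,s']$ as if the others were absent. If $J$ contained no monomer affected at time $s$, the two evolutions would coincide on $J$, contrary to the choice of $i$.

Take a shortest such chain. Its blocks are distinct, they belong alternately to the two systems, and only $S^1$ contains monomers affected at time $s$. For $u\ge2$, the block $S^u$ was not yet a cluster of its system at time $s$. Otherwise it would have been a cluster of both systems at time $s$. It would then be contained in $S^{u-1}$, and the chain could be shortened.

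\step{3. Chains are short.} Applying (a) to $S^1,S^2,\dots$ in turn, we see that each of the first $\min(n,2k)$ blocks has diameter at most $2h\,\ell(s')$. These blocks therefore lie within distance $4kh\,\ell(s')$ of $j$.

Suppose that $n\ge2k$. Then $S^2,S^4,\dots,S^{2k}$ are disjoint and belong to the same system. In each of them, the first merger after time $s$ involves two clusters which have moved freely since time $s$. By (a), the gap of these two clusters at time $s$ was at most
$$
2h\,\frac{\ell(s)}{\br s}\,(s'-s)\le2h^{-d-1}\ell(s),
$$
and their centres were within $(4k+1)h\,\ell(s')\le10kh\,\ell(s)$ of $j$. This contradicts (b). Hence $n<2k$ and $|i-j|\le4kh\,\ell(t)$, which proves the claim.

We have shown that $\PP(\Gamma>h^{d+5}\ell(t))\le Ch^{b-k}$ for all $h\ge\max(h_0,\br t^\eps)$. Choosing $k>b+(d+5)p$, we get $\|\Gamma\|_p\le C\br t^{(d+5)\eps}\ell(t)$. As $\eps$ is arbitrary, the lemma follows. \qed

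\subsection{Proof of Theorem \ref{th:noss}}

The assumption on $\xi$ means that
\begin{equation}\label{kappa}
\ell(t)^{(d+2)/2}/\br t=\br t^{-\kappa},\qquad\kappa:=1-\frac{(d+2)\,\xi}{2d}>0 .
\end{equation}
Let $\Lambda=C_*\ell(T)$, with a constant $C_*\ge2\sqrt d$ to be chosen, and assume $L\ge4\Lambda$. Let $\psi:\T\to[0,1]$ be $\Lambda^{-1}$-Lipschitz, equal to $1$ for $|x|\le\Lambda$ and to $0$ for $|x|\ge2\Lambda$. We set
$$
\Pi(t)=\sum_i\psi(X_i(t))\,V_i(t),\qquad w(i)=(1+|i|/\Lambda)^{-d-1},
$$
and we use the seminorm $\sd(F)=\|F-\EE(F\,|\,o)\|_2$. Since the initial velocities are independent and centred,
\begin{equation}\label{Pi0}
\sd(\Pi(0))=\Big(\EE\sum_i\psi(x_i)^2\Big)^{1/2}\ge c_1\Lambda^{d/2},\qquad c_1=c_1(d)>0.
\end{equation}

\step{1. One dyadic interval.} Let $s\le t$ with $\br t\le2\br s$, and write $\ell=\ell(t)$. The constants in this step do not depend on $C_*$. By \eqref{balance},
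$$
F:=\Pi(t)-\Pi(s)=\sum_iY_i,\qquad Y_i=\big[\psi(X_i(t))-\psi(X_i(s))\big]V_i(s).
$$
We have $|Y_i|\le2\Lambda^{-1}R_i(t)|V_i(s)|$, and $Y_i=0$ unless $|i|\le2\Lambda+R_i(t)$. The indicator of this last event is at most $w(i)\,(3+R_i(t)/\ell)^{d+1}$. Lemma \ref{lem:R} and H\"older's inequality give
\begin{equation}\label{Y}
\|Y_i\|_4\lesssim w(i)\,\frac{\ell^2}{\Lambda\br t},\qquad\hbox{and likewise}\qquad
\|\psi(X_i(t))V_i(t)\|_2\lesssim w(i)\,\frac\ell{\br t}.
\end{equation}
Cut $I$ into boxes $Q$ with sides between $\ell$ and $4\ell$, and choose a point $q$ in each. Let $F^Q$ be the value of $F$ after the data in $Q$ have been resampled. Only affected monomers contribute to $F-F^Q$. By Lemma \ref{lem:range},
$$
\PP(\Gamma\ge|i-q|)^{1/4}\lesssim(1+|i-q|/\ell)^{-2d-2}.
$$
Since $w(i)\le w(q)\,(1+|i-q|/\ell)^{d+1}$, we obtain
$$
\|F-F^Q\|_2\le2\sum_i\|Y_i\|_4\,\PP(\Gamma\ge|i-q|)^{1/4}\lesssim w(q)\,\frac{\ell^{d+2}}{\Lambda\br t}.
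$$
The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, applied given $o$, states that $\sd(F)^2\le\frac12\sum_Q\|F-F^Q\|_2^2$. As $\sum_Qw(q)^2\le C(\Lambda/\ell)^d$, we find by \eqref{kappa} that $\sd(F)\lesssim\Lambda^{d/2-1}\ell\,\br t^{-\kappa}$. Since $\kappa>0$, this implies
\begin{equation}\label{dyad}
\sd\big(\Pi(t)-\Pi(s)\big)\le C\,\Lambda^{d/2-1}\,\ell(t).
\end{equation}

\step{2. Conclusion.} We sum \eqref{dyad} over dyadic values of $\br t$, which gives
$$
\sd\big(\Pi(T)-\Pi(0)\big)\le C\Lambda^{d/2-1}\ell(T)=\frac C{C_*}\,\Lambda^{d/2}.
$$
We fix $C_*$ so that $C/C_*\le c_1/2$. By \eqref{Pi0} and the second bound in \eqref{Y},
$$
\frac{c_1}2\,\Lambda^{d/2}\le\sd(\Pi(T))\le\|\Pi(T)\|_2\le C\,\br T^{\kappa/2}\,\Lambda^d\,\frac{\ell(T)}{\br T}.
$$
In view of \eqref{kappa}, this says that $\br T^{\kappa/2}\le C$. We reach a contradiction for some large $T=T_*$, provided $L\ge L_*:=4C_*\ell(T_*)$. \qed

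\section{The number of clusters}

We finally show that aggregation never stops. For the kinetic equation this was proved in \cite{ELM,FM}. For the particle system one has to exclude that the surviving clusters arrange themselves so as to avoid one another.

\begin{theo}\label{th:number}
Let $d\ge2$ and $\phi>0$, and assume that the law of the velocities has a bounded density. Then
$$
\lim_{t\to\infty}\ \limsup_{L\to\infty}\ M_{0,0}(t)=0 .
$$
\end{theo}

The proof rests on the fact that mutual avoidance is superexponentially unlikely.

\begin{lem}\label{lem:avoid}
Given $C_0$ and $\gamma>0$, the following holds for all large enough $t$. Let $n\ge t^d/C_0$. Let $y_1,\dots,y_n\in\R^d$ satisfy $|y_a|\le C_0t$, with at most $C_0$ of them in any ball of radius $r_0$. Let $w_1,\dots,w_n$ be independent, with densities at most $C_0$. Then the event
$$
\mathcal A=\big\{\,|w_a|\le C_0\ \hbox{ and }\ |y_a-y_b+u\,(w_a-w_b)|>r_0\quad\forall\,a\ne b,\ \forall\,u\in[t/2,t]\,\big\}
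$$
has probability at most $e^{-\gamma n}$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:avoid}.}
Here the constants depend on $d$, $r_0$, $C_0$ and $\gamma$. Note that $n\le Ct^d$. Suppose that $\PP(\mathcal A)>e^{-\gamma n}$, and let $\QQ=\PP(\,\cdot\,|\mathcal A)$. Its relative entropy satisfies $H(\QQ|\PP)\le\gamma n$. We denote by $P_a$ the law of $w_a$ under $\PP$.

\step{1. Decorrelation.} We use the conditioning argument of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. Under $\QQ$, reveal the $w_a$ in a uniformly random order. After $j$ steps, let $\mu_a$ and $\mu_{ab}$ be the conditional laws of $w_a$ and of $(w_a,w_b)$, for unrevealed $a\ne b$. Let $h_j$ and $g_j$ be the expectations of the averages of $H(\mu_a|P_a)$ and of $H(\mu_{ab}|\mu_a\otimes\mu_b)$ over these indices. The chain rule gives
$$
\sum_{j=0}^{n-1}h_j=H(\QQ|\PP)\le\gamma n,\qquad h_{j+1}=h_j+g_j\ge h_j .
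$$
Hence $h_{\lfloor n/2\rfloor}\le2\gamma$, and some $j<\lfloor n/2\rfloor$ has $g_j\le6\gamma/n$, so that $h_j+ng_j\le8\gamma$. We may thus fix an outcome of the first $j$ steps such that
\begin{equation}\label{ent}
\sum_aH(\mu_a|P_a)\le8\gamma n,\qquad\sum_{a\ne b}H(\mu_{ab}|\mu_a\otimes\mu_b)\le8\gamma n .
\end{equation}
From now on, sums run over the unrevealed indices, of which there are at least $n/2$.

Let $\mathcal C_{ab}$ be the set of $(w,w')$ such that $|y_a-y_b+u(w-w')|\le r_0$ for some $u\in[t/2,t]$. Since $\mu_{ab}(\mathcal C_{ab})=0$, we have $H(\mu_{ab}|\mu_a\otimes\mu_b)\ge-\log(1-\mu_a\otimes\mu_b(\mathcal C_{ab}))$. Therefore
\begin{equation}\label{few}
\sum_{a\ne b}\mu_a\otimes\mu_b(\mathcal C_{ab})\le8\gamma n .
\end{equation}

\step{2. Independent velocities produce many collisions.} Let $\tilde\mu_a$ be the restriction of $\mu_a$ to the set where $d\mu_a/dP_a\le B$. The mass removed is at most $(1+H(\mu_a|P_a))/\log B$. By \eqref{ent}, we can choose $B=B(\gamma)$ so that the $\tilde\mu_a$ have total mass at least $n/4$.

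Tile $\R^d$ by cubes $q$ of diameter $r_0$, and set, for $u\in[t/2,t]$,
$$
\nu_{u,q}(dw)=\sum_a{\bf 1}\{y_a+uw\in q\}\,\tilde\mu_a(dw).
$$
This measure has a density at most $BC_0^2$. If its mass is $m$, a ball of radius $c\,m^{1/d}$ carries at most half of it, so that $\iint|w-w'|\,d\nu_{u,q}\,d\nu_{u,q}\ge c\,m^{2+1/d}$. For each $u$, these masses add up to at least $n/4$, and at most $Ct^d$ of them are nonzero. By Jensen's inequality,
$$
\Theta:=\int_{t/2}^t\sum_q\iint|w-w'|\,\nu_{u,q}(dw)\,\nu_{u,q}(dw')\,du\ge c\,t^{d+1}.
$$
On the other hand, $y_a+uw$ and $y_b+uw'$ stay in a common cube for a total time at most $2r_0/|w-w'|$. For $a\ne b$ this happens only if $(w,w')\in\mathcal C_{ab}$. By \eqref{few}, $\Theta\le2r_0\,(n+8\gamma n)\le Ct^d$. This is a contradiction for large $t$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{th:number}.}
Fix an integer $k\ge1$ and set $\eta=k^{-2}$. A cluster is {\it frozen on $[s,t]$} if it has at most $k$ members and is present during the whole of $[s,t]$.

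\step{1.} We claim that for every $s\ge0$ there is $t>s$ such that, for all large $L$, the expected fraction of monomers in clusters frozen on $[s,t]$ is at most $3\eta$. In this step the constants may depend on $s$ and $k$, but not on $t$.

Take the $\lambda_i$ of Lemma \ref{lem:dens} with $\rho=2$. Call a cluster {\it regular} if all its members satisfy $\lambda_i\le A$ and $|v_i|\le A$. Frozen clusters which are not regular contain an expected fraction at most $k(\lambda^2+1)/A^2$ of the monomers. We fix $A$ so that this is at most $\eta$. By \eqref{path} and Lemma \ref{lem:jump}, the initial positions of the members of a regular frozen cluster form a set of diameter at most $D_0=2As+4dr_0k^{1/d}$.

Let $t\ge2s$, let $Q\subset\T$ be a cube of side $t$, and condition on the positions. For large $L$ we may identify a neighbourhood of $Q$ with a subset of $\R^d$, with $Q$ centred at $0$. Call {\it candidate} a set $S$ of at most $k$ monomers with $\lambda_i\le A$, whose initial positions have diameter at most $D_0$ and include a point of $Q$. There are at most $Ct^d$ candidates. Let $y_S$ and $w_S$ be the averages of $x_i$ and $v_i$ over $S$. If $S$ is a regular frozen cluster, its centre at any time $u\in[s,t]$ is $y_S+uw_S$, by \eqref{path} and the first claim of Lemma \ref{lem:jump}.

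Suppose that more than $\eta t^d$ monomers starting in $Q$ belong to regular frozen clusters. Then there is a family of $n=\lceil\eta t^d/k\rceil$ disjoint candidates whose lines $y_S+uw_S$ stay more than $r_0$ apart on $[t/2,t]$, with $|w_S|\le A$. The number of families is at most $2^{Ct^d}\le e^{C_1n}$. For a fixed family, the $w_S$ are independent with bounded densities, and Lemma \ref{lem:avoid} applies with $C_0\ge A$ independent of $t$. With $\gamma=C_1+1$, the event under consideration has probability at most $e^{-n}\le\eta$ for large $t$.

The cube $Q$ contains at most $C_2t^d$ points with $\lambda_i\le A$. Increasing $t$ so that $C_2e^{-n}\le\eta$, we find that the expected number of monomers starting in $Q$ and lying in regular frozen clusters is at most $2\eta t^d$. Averaging over the translates of $Q$ proves the claim.

\step{2.} Using the claim $k$ times, we obtain times $0=t_0<t_1<\dots<t_k$. If $S_i(t_k)$ has at most $k$ members, then $S_i(t_l)=S_i(t_{l+1})$ for some $l$, and this cluster is frozen on $[t_l,t_{l+1}]$. Hence, for large $L$,
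$$
M_{0,0}(t_k)=\frac1N\,\EE\sum_i\frac1{\#S_i(t_k)}\le\frac1k+3k\eta=\frac4k .
$$
Since $M_{0,0}$ is nonincreasing and $k$ is arbitrary, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{AKT} M. Ajtai, J. Koml\'os, G. Tusn\'ady, On optimal matchings, {\it Combinatorica} 4 (1984), 259--264.

\bibitem{BM} J. van den Berg, C. Maes, Disagreement percolation in the study of Markov fields, {\it Ann. Probab.} 22 (1994), 749--763.

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, {\it Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BE} R. Brito, M. H. Ernst, Extension of Haff's cooling law in granular flows, {\it Europhys. Lett.} 43 (1998), 497.

\bibitem{CPY} G. F. Carnevale, Y. Pomeau, W. R. Young, Statistics of ballistic agglomeration, {\it Phys. Rev. Lett.} 64 (1990), 2913.

\bibitem{ELM} M. Escobedo, Ph. Lauren\c cot, S. Mischler, On a kinetic equation for coalescing particles, {\it Comm. Math. Phys.} 246 (2004), 237--267.

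\bibitem{EM} M. Escobedo, S. Mischler, Self-similarity for ballistic aggregation equation, arXiv:0911.0431; see also Scalings for a ballistic aggregation equation, {\it J. Stat. Phys.} 141 (2010), 422--458.

\bibitem{FM} N. Fournier, S. Mischler, A spatially homogeneous Boltzmann equation for elastic, inelastic and coalescing collisions, {\it J. Math. Pures Appl.} 84 (2005), 1173--1234.

\bibitem{Fr} L. Frachebourg, Exact solution of the one-dimensional ballistic aggregation, {\it Phys. Rev. Lett.} 82 (1999), 1502.

\bibitem{HMO} M. Huesmann, F. Mattesini, F. Otto, There is no stationary cyclically monotone Poisson matching in 2d, arXiv:2109.13590.

\bibitem{KO} R. V. Kohn, F. Otto, Upper bounds on coarsening rates, {\it Comm. Math. Phys.} 229 (2002), 375--395.

\bibitem{Mo} A. Montanari, Estimating random variables from random sparse observations, {\it Eur. Trans. Telecommun.} 19 (2008), 385--403.

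\bibitem{PJDR} S. N. Pathak, Z. Jabeen, D. Das, R. Rajesh, Energy decay in three-dimensional freely cooling granular gas, {\it Phys. Rev. Lett.} 112 (2014), 038001.

\bibitem{PD} S. Paul, S. K. Das, Dimension dependence of clustering dynamics in models of ballistic aggregation and freely cooling granular gas, arXiv:1709.01502.

\bibitem{PBPR} F. Puthalath, A. Biswas, V. V. Prasad, R. Rajesh, Lattice models for ballistic aggregation: cluster-shape dependent exponents, arXiv:2301.11250.

\bibitem{RT} P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, {\it Proc. SODA} (2012), 373--387.

\bibitem{Sa} P. G. Saffman, The large-scale structure of homogeneous turbulence, {\it J. Fluid Mech.} 27 (1967), 581--593.

\bibitem{St} E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{TH} E. Trizac, J.-P. Hansen, Dynamic scaling behavior of ballistic coalescence, {\it Phys. Rev. Lett.} 74 (1995), 4114.

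\bibitem{TK} E. Trizac, P. L. Krapivsky, Correlations in ballistic processes, {\it Phys. Rev. Lett.} 91 (2003), 218302.

\end{thebibliography}

\end{document}
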